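\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\q}{\mathsf{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\qp}[1]{^{\langle #1\rangle}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-particles and coincident root loci]{Quasi-particles and the equations\\ of coincident root loci}
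\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the projective variety of binary forms of degree $Np+s$ with $p$ roots of multiplicity $N$, together with its $\q$-deformation. Using quasi-particles, we construct a combinatorial basis adapted to all powers of the ideal generated by the (quantum) integrability relation. As an application we find, for all $N$, $p$ and $s$, the initial ideal of the variety, the character of its equations in every degree, and bounds on the degrees of the generators. In the case of double roots the ideal is generated in the single degree $p+2s+1$.
\end{abstract}

\maketitle

\section*{Introduction}

In his memoir \cite{Cay}, A. Cayley asked for the relations among the coefficients of a binary form which express that its roots coincide according to a given pattern. In modern terms, one wants to know the homogeneous ideal of a coincident root locus. We consider the pattern $(N^p,1^s)$, that is, the forms of degree $m=Np+s$ which factor as
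\begin{equation}\label{factor}
g(z)^N\,\tilde g(z),\qquad \deg g\le p,\quad \deg\tilde g\le s.
\end{equation}
Let $\JJ_{p,s}$ be their homogeneous ideal. Its dehomogenization $J_{p,s}$ consists of the symmetric polynomials in $m$ variables which vanish as soon as $p$ disjoint clusters of $N$ equal variables are formed.

The ideal $\JJ_{1,s}$ and its Hilbert function were studied by J. Weyman \cite{W1,W2}. At the other extreme, C. Raicu, S. Sam, J. Weyman and F. Yang \cite{RSWY} recently determined $\JJ_{p,0}$, extending the work of A. Abdesselam and J. Chipalkatti \cite{AC}. Individual loci can be computed by the method of \cite{Ch}. In the affine setting, the Hilbert series of $J_{p,s}$ is known explicitly for $p=1$ (cf. \cite{FS,FJMM}), for $s<N$ (cf. \cite{EGL}) and, by a theorem of M. Kasatani, T. Miwa, A. Sergeev and A. Veselov \cite{KMSV}, for two double roots. In general it is governed by characters of simple modules of rational Cherednik algebras (cf. \cite{ES}), and B. A. Bernevig and F. D. M. Haldane \cite{BH} conjectured what its element of lowest degree is. To our knowledge, no formula for the Hilbert function of $\JJ_{p,s}$ was available outside the families $p=1$ and $s=0$.

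The link with representation theory is the integrability relation $x(z)^N=0$, which holds on the standard $\widehat{\mathfrak{sl}}_2$-modules of level $N-1$ (see \cite{LP}), and its quantum version
\begin{equation}\label{qint}
x(z)x(\q z)\cdots x(\q^{N-1}z)=0
\end{equation}
from \cite{DM,DF}. B. Feigin and A. Stoyanovsky \cite{FS} observed that the quotient by the ideal $I$ of these relations is dual to the spaces $J_{1,s}$. In the same way, the quotient by $I^p$ is dual to the spaces $J_{p,s}$.

Our treatment of the powers of $I$ resembles a construction of S. Ko\v{z}i\'{c} \cite{Ko}. In that paper currents are multiplied along $\q$-strings to form quasi-particles, and an auxiliary variable $t$ supplies a grading. Additivity of charges and \eqref{qint} then lead to a monomial basis, which remains linearly independent at $t=1$. We work with a commutative current, and we attach $t$ to the quasi-particle \eqref{qint} instead of setting it to zero. All our results hold both for \eqref{factor} and for its deformation, in which $g(z)^N$ is replaced by $g(z)g(\q z)\cdots g(\q^{N-1}z)$ with generic $\q$.

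Here is an outline of the paper. Section \ref{sec1} fixes the notation and states the facts about Jack polynomials which we use. A sequence $\kk=(k_0,k_1,\ldots)$ of nonnegative integers is called \emph{admissible} if every two adjacent entries have sum less than $N$. We write $|\kk|=\sum k_i$ and $\wt\kk=\sum ik_i$.

In Section \ref{sec2} we work in $S=\CC[x_0,x_1,\ldots]$. We put $x(z)=\sum x_iz^i$ and denote by $f_j$ the coefficients of the left-hand side of \eqref{qint}. The section ends with the following result.

\begin{thm*}[\textbf{\ref{basis}}]
The products $x_0^{k_0}x_1^{k_1}\cdots f_{j_1}\cdots f_{j_r}$, with $\kk$ admissible and $j_1\ge\dots\ge j_r\ge|\kk|-k_0$, form a basis of $S$. Those with $r\ge p$ form a basis of $I^p$.
\end{thm*}

This gives the Hilbert series of $J_{p,s}$. In Section \ref{sec3} we pass to the projective problem. We determine the initial ideal of $\JJ_{p,s}$ (Theorem \ref{initial}) and deduce the character of its component of degree $d$. At $\q=1$ this is its character as an $SL_2$-module, so it counts the covariants of each degree and order which vanish on the locus.

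\begin{thm*}[\textbf{\ref{character}}]
For all $N\ge2$, $p\ge1$ and $s,d\ge0$ we have
\[
\ch(\JJ_{p,s})_d=\sum_{0\le r<\min(p,d)}\ \sum_{\kk}q^{\wt\kk+r(|\kk|-k_0)}\gauss{Nd-|\kk|+k_0+k_{d-r}+r}{r}_q,
\]
where $\kk=(k_0,\ldots,k_{d-r})$ runs over the admissible sequences with $|\kk|=m-Nr$.
\end{thm*}

In particular, the lowest element of $J_{p,s}$ is unique and has the degree and the top monomial predicted in \cite{BH}. Finally, we turn to generators.

\begin{thm*}[\textbf{\ref{generators}}]
The least degree of a nonzero element of $\JJ_{p,s}$ is $p+1+2\lfloor s/(N-1)\rfloor$, and $\JJ_{p,s}$ has a Gr\"obner basis in degrees at most $p+1+2s$. For $N=2$ it is minimally generated by $\binom{3p+3s+1}{p-1}$ forms of degree $p+1+2s$, which at $\q=1$ span the $SL_2$-module $\Sym^{p-1}(\Sym^{2p+3s+2}\CC^2)$.
\end{thm*}

Patterns with two different multiplicities greater than one are not treated here.

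\section{Preliminaries}\label{sec1}

\subsection{Quantum calculus}
Fix an integer $N\ge2$ and a complex number $\q$ which is either $1$ or transcendental. The numbers $[n]=1+\q+\dots+\q^{n-1}$, $n\ge0$, are pairwise distinct. For a series $g(z)$ with commuting coefficients set
\[
g\qp{n}(z)=g(z)g(\q z)\cdots g(\q^{n-1}z).
\]

The letter $q$ denotes an independent formal variable. Put $(q)_r=(1-q)\cdots(1-q^r)$ and $\gauss{A}{r}_q=(q)_A/((q)_r(q)_{A-r})$. These polynomials do not vanish at $q=\q$, and they satisfy
\begin{equation}\label{pascal}
\gauss{A}{r}_q=\gauss{A-1}{r}_q+q^{A-r}\gauss{A-1}{r-1}_q=q^r\gauss{A-1}{r}_q+\gauss{A-1}{r-1}_q=\frac{1-q^A}{1-q^r}\gauss{A-1}{r-1}_q .
\end{equation}
If $V=\bigoplus V_w$ is graded by weight, then $\ch V=\sum\dim V_w\,q^w$. Inequalities between series are meant coefficientwise.

\subsection{Coincident root loci}\label{loci}
Let $p\ge1$, $s\ge0$ and $m=Np+s$. Regard $\mathbb{P}^m$ as the space of nonzero polynomials $e_0+e_1z+\dots+e_mz^m$ up to scalars.

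\begin{defn}
We denote by $\JJ_{p,s}\subset\CC[e_0,\ldots,e_m]$ the homogeneous ideal of the variety of all $g\qp{N}(z)\tilde g(z)$ with $\deg g\le p$ and $\deg\tilde g\le s$. We denote by $J_{p,s}$ the space of symmetric polynomials in $z_1,\ldots,z_m$ which vanish whenever
\[
(z_1,\ldots,z_{Np})=(u_1,\q u_1,\ldots,\q^{N-1}u_1,\ \ldots,\ u_p,\q u_p,\ldots,\q^{N-1}u_p).
\]
\end{defn}

Give $e_n$ weight $n$ and $z_i$ weight $1$. The substitution $\sum e_nz^n=\prod(1+z_iz)$ identifies forms of degree $d$ in the $e_n$ with symmetric polynomials of degree at most $d$ in each $z_i$. Polynomials with nonzero constant term are dense in our variety. Hence $(\JJ_{p,s})_d$ corresponds to the elements of $J_{p,s}$ of degree at most $d$ in each variable.

A \emph{sequence} is a tuple $\kk=(k_0,\ldots,k_d)$ of nonnegative integers, and $|\kk|$ is its \emph{charge}. Sequences of charge $m$ label the monomials of degree $d$ in the $e_n$:
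\[
e_\kk=\prod_{v=1}^d e_{k_v+k_{v+1}+\dots+k_d}.
\]
They also label the monomial symmetric polynomials $M_\kk$, in which the exponent $i$ occurs $k_i$ times. Write $\kk<\kk'$ if $k_i<k_i'$ at the largest index where the sequences differ, after padding by zeros if necessary.

On the monomials $e_\kk$ of a given degree this is the lexicographic comparison of their increasing lists of indices. In other words, it is the reverse lexicographic order with $e_0<\dots<e_m$. Let $\ini\JJ_{p,s}$ be the ideal spanned by the greatest monomials of the forms in $\JJ_{p,s}$. By \cite[I.2]{Mac}, the substitution above gives
\begin{equation}\label{triang}
e_\kk=M_\kk+\text{a linear combination of the }M_{\kk'}\text{ with }\kk'<\kk .
\end{equation}

\subsection{Jack polynomials}\label{jack}
This subsection is needed only for Lemma \ref{first}. Let $P_\lambda(u)$ be the monic Jack polynomials in $u_1,\ldots,u_r$ over $\mathbb{Q}(\theta)$, where $\theta=1/\alpha$ in the notation of \cite{Mac}. They are indexed by partitions with at most $r$ parts, and they are unitriangular in the monomial basis with respect to dominance. Put
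\[
(a)_\lambda=\prod_{(i,j)\in\lambda}\bigl(a+j-1-\theta(i-1)\bigr),\qquad
b_\lambda=\prod_{(i,j)\in\lambda}\frac{A+\theta(L+1)}{A+1+\theta L},
\]
where $A$ and $L$ are the arm and the leg of the cell $(i,j)$. We use four known facts.

\begin{enumerate}
\item[(J1)] $\sum_\lambda b_\lambda P_\lambda(u)P_\lambda(v)=\prod_{i,j=1}^r(1-u_iv_j)^{-\theta}$; see \cite[VI.10]{Mac}.
\item[(J2)] Let $\varphi$ be a symmetric polynomial in $r$ variables over $\mathbb{Q}[\theta]$. The operator which multiplies $P_\lambda$ by $\varphi(\lambda_1,\lambda_2-\theta,\ldots,\lambda_r-(r-1)\theta)$ has matrix entries in $\mathbb{Q}[\theta]$ in the monomial basis. Indeed, it is a polynomial in the Sekiguchi operators; see \cite[VI.3, Example 3]{Mac}.
\item[(J3)] Let $T_i=\partial/\partial u_i+\theta\sum_{j\ne i}(u_i-u_j)^{-1}(1-s_{ij})$ be the Dunkl operators, and let $[F,G]=(F(T)G)(0)$. Then $[P_\lambda,P_\mu]=\delta_{\lambda\mu}(r\theta)_\lambda/b_\lambda$; see \cite{BF}.
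\item[(J4)] The form $[\,,\,]$ is nondegenerate at every integer value of $\theta$; see \cite{DJO}. Being invariant under permutations, it is then also nondegenerate on the symmetric polynomials of each degree.
\end{enumerate}

\section{Powers of the integrability ideal}\label{sec2}

\subsection{Quasi-particles}
Let $S=\CC[x_0,x_1,\ldots]$, where $x_i$ has charge $1$ and weight $i$. Components of fixed charge and weight are finite-dimensional. Put $x^\kk=\prod x_i^{k_i}$ and $x(z)=\sum x_iz^i$. As in \cite{Ko}, we call $x\qp{n}(z)$ the \emph{quasi-particle of charge $n$}. Write
\[
x\qp{N}(z)=\sum_{j\ge0}f_jz^j,\qquad I=(f_0,f_1,\ldots)\subset S .
\]

The quasi-particle of charge $N+1$ factors in two ways:
\[
x\qp{N}(z)\,x(\q^Nz)=x\qp{N+1}(z)=x(z)\,x\qp{N}(\q z).
\]
This identity is polynomial in $\q$, so we may divide the difference of the outer terms by $\q-1$. For every $\q$, including $\q=1$, we get
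\begin{equation}\label{syzygy}
\sum_{i+j=n}\bigl([Ni]-[j]\bigr)x_if_j=0,\qquad n\ge1 .
\end{equation}

Let $\mathcal{R}\subset S\otimes\CC[t]$ be the algebra generated by $S$ and the elements $y_j=f_j\otimes t$, and set
\[
G=\mathcal{R}/I\mathcal{R}=\bigoplus_{r\ge0}(I^r/I^{r+1})\otimes t^r .
\]
The element $y_j$ has charge $N$ and weight $j$. In $G$ we have $f_j=0$, and \eqref{syzygy} holds with $y_j$ in place of $f_j$. Define
\[
\mathcal{B}=\bigl\{x^\kk y_{j_1}\cdots y_{j_r}\,:\,k_i+k_{i+1}<N\text{ for all }i\ge0,\ \ j_1\ge\dots\ge j_r\ge|\kk|-k_0,\ \ r\ge0\bigr\}.
\]

\begin{pro}\label{span}
The set $\mathcal{B}$ spans $G$.
\end{pro}

\begin{proof}
Take a monomial $x^\kk y_{j_1}\cdots y_{j_r}$ which is not in $\mathcal{B}$. It suffices to rewrite it in $G$ using monomials of the same charge and weight whose $x$-exponents are lexicographically greater, when read from $k_0$ onwards.

Put $a_i=x_0^{k_0}\cdots x_i^{k_i}$. Let $\fb_{-1}=0$ and
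\[
\fb_i=\{b\in G\,:\,a_ib\in(a_0x_0,a_1x_1,\ldots,a_ix_i)\}.
\]
Every multiple of $a_lx_l$ has a lexicographically greater exponent than $x^\kk$. The ideal $\fb_i$ contains $\fb_{i-1}$ and $x_i$, and it contains each $b$ such that $x_i^{k_i}b\in\fb_{i-1}+(x_i^{k_i+1})$.

For $0\le l\le N$ we have in $S$
\[
f_{Ni+l}\equiv\q^{\,i\binom N2+\binom l2}\gauss{N}{l}_{\q}x_i^{N-l}x_{i+1}^l\pmod{x_0,\ldots,x_{i-1},x_i^{N-l+1}} .
\]
Hence $x_{i+1}^{N-k_i}\in\fb_i$ if $k_i\le N$, and $1\in\fb_i$ if $k_i\ge N$. This settles the case in which $k_i+k_{i+1}\ge N$ for some $i$.

In the remaining case all $k_i$ are less than $N$. We claim that $y_j\in\fb_i$ for $j<k_1+\dots+k_i$. There is nothing to prove for $i=0$. Let $i\ge1$, $\sigma=k_1+\dots+k_{i-1}$ and $0\le l<k_i$. By induction, $\fb_{i-1}$ contains $x_0,\ldots,x_{i-1}$ and $y_0,\ldots,y_{\sigma-1}$. Since $\sigma+l<Ni$, relation \eqref{syzygy} with $n=i+\sigma+l$ gives
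\[
x_iy_{\sigma+l}\in\fb_{i-1}+(y_\sigma,\ldots,y_{\sigma+l-1}).
\]
Induction on $l$ yields $x_i^{l+1}y_{\sigma+l}\in\fb_{i-1}$, so $y_{\sigma+l}\in\fb_i$. This proves the claim. Our monomial has a factor $y_j$ with $j<|\kk|-k_0$, so the claim for large $i$ finishes the proof.
\end{proof}

\subsection{The rank of a sequence}
We now distribute the monomials of $S$ into classes which match the elements of $\mathcal{B}$ of each degree in $t$.

\begin{defn}
If $\kk=(k_0,\ldots,k_d)$ is not admissible, its \emph{contraction} is obtained by replacing the leftmost pair $k_{v-1},k_v$ with sum at least $N$ by the single entry $k_{v-1}+k_v-N$. Repeated contraction ends in an admissible sequence, the \emph{core} of $\kk$. The number of steps is the \emph{rank} $\rk\kk$.
\end{defn}

A sequence with one entry counts as admissible. If $\rk\kk<d$, appending zeros to $\kk$ does not change the rank. If $\rk\kk=d$, appending enough zeros makes the rank equal to $\lfloor|\kk|/N\rfloor$. We denote by $\rho(\kk)$ the rank obtained after appending sufficiently many zeros. It depends only on $x^\kk$, and for $|\kk|\ge Np$ we have
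\begin{equation}\label{stable}
\rho(\kk)<p\quad\text{if and only if}\quad\rk\kk<\min(p,d).
\end{equation}

\begin{ex}
Let $N=2$. Both $(3,0,1)$ and $(1,0,3)$ contract to $(1,1)$, so they have rank $2$. The sequence $(0,3,0,1)$ has core $(1,0,1)$ and rank $1$.
\end{ex}

It is convenient to encode $\kk$ by its \emph{heights}
\[
h_v=Nv-(k_0+\dots+k_{v-1}),\qquad 0\le v\le d+1 .
\]
They are subject only to $h_0=0$ and $h_{v+1}\le h_v+N$. Contraction deletes the first $h_v$, $1\le v\le d$, for which $h_{v+1}\le h_{v-1}+N$, and it leaves the other heights unchanged. The heights of an admissible sequence with at least two entries are strictly increasing. We have $\wt\kk=d|\kk|-N\binom{d+1}2+h_1+\dots+h_d$. Therefore, if $\kk'$ contracts to $\kk$ by deletion of the height $\ell$, then
\begin{equation}\label{weight}
\wt\kk'=\wt\kk+|\kk|+\ell .
\end{equation}

\begin{pro}\label{count}
Let $0\le r\le d$ and let $\kk=(k_0,\ldots,k_{d-r})$ be admissible. The sum of $q^{\wt\kk'}$ over all $\kk'=(k_0',\ldots,k_d')$ with core $\kk$ equals
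\[
q^{\wt\kk+r(|\kk|-k_0)}\gauss{Nd-|\kk|+k_0+k_{d-r}+r}{r}_q .
\]
\end{pro}

\begin{proof}
First let $\kk=(k_0,\ldots,k_n)$ be arbitrary. Let $v^*$ be the position deleted by its contraction, or $v^*=n$ if $\kk$ is admissible. Put $B(\kk)=N+\max(0,h_{v^*})$.

A sequence $\kk'$ which contracts to $\kk$ is obtained by inserting a height $\ell$ between $h_{v-1}$ and $h_v$. The result has to be a list of heights in which no earlier position can be deleted. This happens exactly when
\[
v=1,\ \ -k_0\le\ell\le N,\qquad\text{or}\qquad 2\le v\le v^*+1,\ \ h_{v-2}+N<\ell\le h_{v-1}+N .
\]
If $v^*\ge2$, then $h_0<\dots<h_{v^*}$. So in all cases each integer $\ell$ with $-k_0\le\ell\le B(\kk)$ occurs exactly once. Moreover, $B(\kk')=N+\max(0,\ell)$, while $k_0'=N-\ell$ for $\ell\le N$ and $k_0'=k_0$ for $\ell>N$.

Thus the sum of $q^{\ell_1+\dots+\ell_r}$ over $r$ successive insertions depends only on $a=k_0$ and $B=B(\kk)$. Denote it by $\Psi_r(a,B)$. Then $\Psi_0=1$ and
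\begin{align*}
\Psi_r(a,B)={}&\sum_{\ell=0}^Nq^\ell\Psi_{r-1}(N-\ell,N+\ell)+\sum_{\ell=1}^aq^{-\ell}\Psi_{r-1}(N+\ell,N)\\
&+\sum_{\ell=N+1}^Bq^\ell\Psi_{r-1}(a,N+\ell).
\end{align*}
The solution of this recursion, for $a\ge0$ and $B\ge N$, is
\[
\Psi_r(a,B)=q^{-N\binom r2-ra}\gauss{B+a+N(r-1)+r}{r}_q .
\]
Indeed, for this expression the three identities in \eqref{pascal} give, in order,
\begin{align*}
\Psi_r(a,B)-\Psi_r(a,B-1)&=q^B\,\Psi_{r-1}(a,N+B)&&(B>N),\\
\Psi_r(a,N)-\Psi_r(a-1,N)&=q^{-a}\,\Psi_{r-1}(N+a,N)&&(a>0),\\
\Psi_r(0,N)&=\sum_{\ell=0}^Nq^\ell\,\Psi_{r-1}(N-\ell,N+\ell).
\end{align*}
For the sequence in the statement, $B(\kk)=N(d-r+1)-|\kk|+k_{d-r}$. By \eqref{weight}, the required sum is $q^{\wt\kk+r|\kk|+N\binom r2}\Psi_r(k_0,B(\kk))$.
\end{proof}

We also need to locate the heights which survive. Call $0=v_0<v_1<\dots<v_n\le d+1$ a \emph{chain of length $n$} if
\begin{equation}\label{chaincond}
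h_w>h_{v_{i-1}}+N\qquad\text{whenever }1\le i<n\text{ and }w>v_i .
\end{equation}

\begin{lem}\label{chain}
The positions which survive in the core form a chain, of length $d+1-\rk\kk$. There is no longer chain.
\end{lem}

\begin{proof}
The contractions can be performed while reading the positions from left to right and keeping a list of those not yet deleted. When $w$ is read, the last member of the list is deleted as long as it has a predecessor $v$ in the list with $h_w\le h_v+N$. Then $w$ is appended. After each such stage the list gives the heights of an admissible sequence. We number its members from $0$.

Let $v_0,v_1,\ldots$ be the surviving positions, and let $w>v_i$, $i\ge1$. After $w$ is appended, the list begins with $v_0,\ldots,v_i$, continues with some $w'$, and ends with $w$, where possibly $w'=w$. Hence $h_w\ge h_{w'}>h_{v_{i-1}}+N$.

Now let $v_0,\ldots,v_n$ be any chain. We claim, for $i<n$, that once $v_i$ has been appended, member number $i$ exists, has height at most $h_{v_i}$, and is never deleted. This is clear for $i=0$. Assume it for $i-1$. Then $v_i$ is appended with a number at least $i$, so member $i$ has height at most $h_{v_i}$. By \eqref{chaincond} and the bound on the height of member $i-1$, no later position deletes it. The claim follows, and so the position $d+1$ receives a number at least $n$.
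\end{proof}

\subsection{Basis for $S$}

\begin{thm}\label{basis}
The set $\mathcal{B}$ forms a basis of $G$. Its evaluation at $t=1$ is a basis of $S$, in which the elements with $r\ge p$ form a basis of $I^p$. In each charge and weight, the dimension of $I^p$ is the number of monomials $x^\kk$ with $\rho(\kk)\ge p$.
\end{thm}

\begin{proof}
Fix the charge $m$ and let $d\to\infty$ in Proposition \ref{count}. We get
\begin{equation}\label{limit}
\sum_{|\kk'|=m,\ \rho(\kk')=r}q^{\wt\kk'}=\frac1{(q)_r}\sum_{\substack{|\kk|=m-Nr\\ k_i+k_{i+1}<N}}q^{\wt\kk+r(|\kk|-k_0)},
\end{equation}
where both sums run over infinite sequences with finite support. The right-hand side counts the elements of $\mathcal{B}$ of charge $m$ and degree $r$ in $t$. Summing over $r$, we see that in each charge and weight $\mathcal{B}$ has as many elements as there are monomials in $S$. The corresponding components of $S$ and $G$ have the same dimension, so the spanning set $\mathcal{B}$ is a basis of $G$. The other statements follow from the definition of $G$ and \eqref{limit}.
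\end{proof}

\begin{rem}
For $\q=1$, relation \eqref{syzygy} and the idea of proving independence by counting all monomials go back to H. Levi \cite{Le}, who obtained a basis of $S/I$ in this way. His products of the $f_j$ obey other conditions and are not adapted to the higher powers of $I$.
\end{rem}

\section{Equations of coincident root loci}\label{sec3}

\subsection{Leading terms}
The \emph{leading term} of a nonzero element of $S$ is its monomial $x^\kk$ with the least $\kk$, in the order of Section \ref{loci}. Let $\mathcal{L}_p$ be the set of leading terms of elements of $I^p$. Then $\mathcal{L}_p\mathcal{L}_{p'}\subset\mathcal{L}_{p+p'}$, and $\mathcal{L}_0$ contains all monomials. The next lemma rests on the duality of \cite{FS}.

\begin{lem}\label{dual}
The space $J_{p,s}$ is the annihilator of the charge $m$ component of $I^p$. For $\kk=(k_0,\ldots,k_d)$ of charge $m$ we have $e_\kk\in\ini\JJ_{p,s}$ if and only if $x^\kk\notin\mathcal{L}_p$.
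\end{lem}

\begin{proof}
Declare the bases $x^\kk$ and $M_\kk$ to be dual. A symmetric polynomial $F$ then pairs with $x(z_1)\cdots x(z_m)$ to give $F(z_1,\ldots,z_m)$. The charge $m$ component of $I^p$ is spanned by the coefficients of $x\qp{N}(u_1)\cdots x\qp{N}(u_p)x(z_{Np+1})\cdots x(z_m)$. This proves the first statement.

Fix a weight. An index $\kk$ cannot be both the least index in an element of $I^p$ and the greatest index in an element of $J_{p,s}$, because these two elements would not be orthogonal. By dimension, it is exactly one of the two. Every $\kk'<\kk$ is supported in $\{0,\ldots,d\}$, so \eqref{triang} gives the second statement.
\end{proof}

We shall produce two kinds of leading terms. For $\q=1$ the first lemma says that $\JJ_{r,0}$ contains no form of degree $r$, which is a result of \cite{RSWY}. We include a proof based on Section \ref{jack}.

\begin{lem}\label{first}
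Every monomial of charge $Nr$ in $x_0,\ldots,x_r$ belongs to $\mathcal{L}_r$.
\end{lem}

\begin{proof}
Let $r\ge1$. By Lemma \ref{dual} we have to show that $(\JJ_{r,0})_r=0$. Let $\mathcal{P}$ be the set of partitions with at most $r$ parts, each at most $Nr$. Put $g(z)=\prod_{i=1}^r(1+u_iz)$. The value of $e_{\lambda_1}\cdots e_{\lambda_r}$ at $g\qp{N}$ is the coefficient of $v^\lambda$ in $\prod_{j=1}^rg\qp{N}(v_j)$. In the monomial symmetric bases in $u$ and $v$, this product is given by a square matrix indexed by $\mathcal{P}$. It suffices to show that the matrix is invertible. Its determinant lies in $\mathbb{Z}[\q]$, so we may take $\q=1$. After changing the signs of the $v_j$, the product becomes $\prod_{i,j}(1-u_iv_j)^N$.

Consider the series
\[
F(a,\theta)=\sum_\lambda\frac{(a)_\lambda}{(r\theta)_\lambda}\,b_\lambda P_\lambda(u)P_\lambda(v).
\]
We claim that its coefficients are polynomials in $a$ which are regular at $\theta=-N$. Without the factors $(a)_\lambda$, its matrix in each degree is the inverse Gram matrix of $[\,,\,]$, by (J3). This matrix is regular at $\theta=-N$ by (J4).

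Next, choose polynomials $\beta_k$ with $\beta_k(X+1)-\beta_k(X)=X^k$. Then
\[
\sum_{(i,j)\in\lambda}\bigl(j-1-\theta(i-1)\bigr)^k=\sum_{i=1}^r\bigl(\beta_k(\lambda_i-\theta(i-1))-\beta_k(-\theta(i-1))\bigr).
\]
By Newton's identities, for fixed $|\lambda|$ the product $(a)_\lambda$ is therefore a symmetric polynomial in the $\lambda_i-\theta(i-1)$ over $\mathbb{Q}[a,\theta]$. Now (J2) proves the claim.

By (J1) we have $F(r\theta,\theta)=\prod(1-u_iv_j)^{-\theta}$. Hence $\prod(1-u_iv_j)^N$ is also the value of $F(-Nr,\theta)$ at $\theta=-N$. Only $\lambda\in\mathcal{P}$ contribute to $F(-Nr,\theta)$. By unitriangularity, the determinant of its matrix is
\begin{equation}\label{det}
\prod_{\lambda\in\mathcal{P}}\frac{(-Nr)_\lambda}{(r\theta)_\lambda}\,b_\lambda .
\end{equation}
It remains to check that \eqref{det} has order zero at $\theta=-N$.

At that point, a cell $(i,j)$ contributes the same value $j-1-N(r-i+1)$ to $(-Nr)_\lambda$ and to $(r\theta)_\lambda$. If this value is zero, then $i\ge2$, and both factors have simple zeros. So the quotient has order zero.

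The zeros and the poles of $b_\lambda$ come from the cells with $(A,L)=(Nn,n-1)$ and $(A,L)=(Nn-1,n)$ respectively, where $1\le n<r$. Encode $\lambda\in\mathcal{P}$ by its boundary path, which has $Nr$ horizontal and $r$ vertical steps. A cell is a horizontal step together with a later vertical step, and between them lie $A$ horizontal and $L$ vertical steps. Collapsing this segment to one marked letter, we find that the total number of cells with given $A$ and $L$ is
\[
\binom{A+L}{L}\frac{(Nr+r-A-L-1)!}{(Nr-A-1)!\,(r-L-1)!}.
\]
The ratio of its values at $(Nn,n-1)$ and $(Nn-1,n)$ is $\frac{n}{Nn}\cdot\frac{N(r-n)}{r-n}=1$. Thus the zeros and poles cancel.
\end{proof}

For the second kind we evaluate equations at monic polynomials. Let $A_r=\CC[g_0,\ldots,g_{r-1}]$ and $g(z)=g_0+\dots+g_{r-1}z^{r-1}+z^r$. Write
\[
g\qp{N}(z)=\sum_n c_nz^n,\qquad\fa_n=(c_j:j<n)\subset A_r .
\]
Here $c_{Nr}$ is a nonzero scalar and $\fa_n=0$ for $n\le0$. We identify $A_r/(g_0)$ with $A_{r-1}$ by lowering the indices. This takes $c_n$ to a nonzero multiple of $c_{n-N}$, and $\fa_n$ to $\fa_{n-N}$. The following lemma is close to the recursion for jets of a double point in \cite{BGK}.

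\begin{lem}\label{colon}
Let $r\ge1$, $0\le n\le Nr$ and $b\in A_r$. If $c_nb\in\fa_n$, then $b\in\fa_n+(g_0)$.
\end{lem}

\begin{pro}\label{second}
Let $r\ge1$, and let $x^\kk$ be a monomial of charge $Nr$ in $x_i,\ldots,x_{i+r}$ such that $k_i+\dots+k_{i+l-1}\le Nl$ for $l=1,\ldots,r$. Then $x^\kk\in\mathcal{L}_r$.
\end{pro}

\begin{proof}[Proof of Lemma \ref{colon}]
The case $n=0$ is trivial. For $n\ge1$, relation \eqref{syzygy} gives $g_0c_n\in\fa_n$. So multiplication by $c_n$ induces a surjection
\begin{equation}\label{surj}
A_{r-1}/\fa_{n-N}\longrightarrow\fa_{n+1}/\fa_n ,
\end{equation}
and we must prove that it is bijective.

Put $\deg g_i=r-i$, so that $\deg c_n=Nr-n$. Let $D_r(\mu)$ be the Hilbert series of $A_r/\fa_{Nr-\mu}$. We have $D_r(\mu)=1/(q)_r$ for $\mu\ge Nr$, while \eqref{surj} gives
\begin{equation}\label{ineq}
D_r(\mu)\le\sum_{\mu'=0}^{\mu}q^{\mu'}D_{r-1}(\mu'),\qquad 0\le\mu<Nr .
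\end{equation}
Start with $\mu=Nr-1$ and apply \eqref{ineq} as long as possible. Since $\fa_1$ is principal, we obtain
\begin{equation}\label{iterated}
\frac{1-q^{Nr}}{(q)_r}=D_r(Nr-1)\le\sum_{j=1}^r\frac1{(q)_{r-j}}\sum q^{\mu_1+\dots+\mu_j}.
\end{equation}
The inner sum is over $Nr>\mu_1\ge\dots\ge\mu_j\ge N(r-j)$ with $\mu_i<N(r-i)$ for $i<j$.

The left-hand side of \eqref{iterated} counts the partitions $\lambda_1\ge\dots\ge\lambda_r\ge0$ with $\lambda_r<N$. For such a partition put $\lambda_0=\infty$, and let $j\ge1$ be the least integer with $\lambda_{r-j}\ge Nj$. For fixed $j$, the first $r-j$ parts contribute $q^{Nj(r-j)}/(q)_{r-j}$. The numbers $\mu_i=\lambda_{r-j+i}+N(r-j)$ range exactly over the index set of the inner sum. So \eqref{iterated} is an equality. Consequently \eqref{ineq} is an equality for $\mu=Nr-1$, and all the maps \eqref{surj} are bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
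Put $d=i+r$ and $K_l=k_d+k_{d-1}+\dots+k_{d-l}$. Then
\begin{equation}\label{ballot}
K_0\le\dots\le K_r=Nr,\qquad K_l\ge Nl\quad(0\le l\le r),
\end{equation}
and $e_\kk=e_{K_0}\cdots e_{K_{r-1}}e_{Nr}^{\,i}$. Suppose that $x^\kk\notin\mathcal{L}_r$. By Lemma \ref{dual}, $e_\kk$ is the greatest monomial of a form in $\JJ_{r,0}$. Every smaller monomial is divisible by $e_{K_0}\cdots e_{K_{l-1}}e_n$ for some $l\le r$ and $n<K_l$. Evaluation at $g\qp{N}$ gives
\begin{equation}\label{member}
c_{K_0}\cdots c_{K_{r-1}}\in\sum_{l=0}^rc_{K_0}\cdots c_{K_{l-1}}\fa_{K_l}.
\end{equation}

We show by induction on $r$ that \eqref{ballot} and \eqref{member} are incompatible. For $r=0$, relation \eqref{member} says that $1\in\fa_0=0$. For $r\ge1$, Lemma \ref{colon} and the inclusion $\fa_{K_0}\subset\fa_{K_1}$ give
\[
c_{K_1}\cdots c_{K_{r-1}}\in\sum_{l=1}^rc_{K_1}\cdots c_{K_{l-1}}\fa_{K_l}+(g_0).
\]
Modulo $g_0$, this is \eqref{member} in $A_{r-1}$ for the numbers $K_1-N,\ldots,K_r-N$. They satisfy \eqref{ballot} with $r-1$ in place of $r$.
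\end{proof}

\begin{thm}\label{initial}
We have $\mathcal{L}_p=\{x^\kk:\rho(\kk)\ge p\}$. For $\kk=(k_0,\ldots,k_d)$ of charge $m$,
\[
e_\kk\in\ini\JJ_{p,s}\quad\text{if and only if}\quad\rk\kk<\min(p,d).
\]
The remaining monomials $e_\kk$ form a basis of $\CC[e_0,\ldots,e_m]/\JJ_{p,s}$.
\end{thm}

\begin{proof}
Append zeros to $\kk$ so that $\rk\kk=\rho(\kk)$. Let $v_0<\dots<v_n$ be the surviving positions, and put $r_i=v_{i+1}-v_i-1$. Then $\sum r_i=\rho(\kk)$. Write $x^\kk=X_0\cdots X_{n-1}$, where $X_i$ involves only the variables $x_j$ with $v_i\le j<v_{i+1}$. The charge of $X_i$ is $Nr_i$ plus an entry of the core. Choose a divisor $X_i'$ of $X_i$ of charge $Nr_i$.

Lemma \ref{first} gives $X_0'\in\mathcal{L}_{r_0}$. For $i\ge1$ and $w>v_i$, Lemma \ref{chain} gives $h_w>h_{v_{i-1}}+N\ge h_{v_i}$. So the first $l$ exponents of $X_i$ have sum less than $Nl$ for every $l\ge1$, and $X_i'\in\mathcal{L}_{r_i}$ by Proposition \ref{second}. Therefore $x^\kk\in\mathcal{L}_{\rho(\kk)}$.

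We have shown that $\mathcal{L}_p$ contains every $x^\kk$ with $\rho(\kk)\ge p$. By Theorem \ref{basis}, the two sets have the same number of elements in each charge and weight, so they coincide. The rest follows from Lemma \ref{dual} and \eqref{stable}.
\end{proof}

\subsection{Character formulae}
Theorem \ref{initial} and Proposition \ref{count} immediately give

\begin{thm}\label{character}
For all $N\ge2$, $p\ge1$ and $s,d\ge0$ we have
\begin{equation}\label{char}
\ch(\JJ_{p,s})_d=\sum_{0\le r<\min(p,d)}\ \sum_{\kk}q^{\wt\kk+r(|\kk|-k_0)}\gauss{Nd-|\kk|+k_0+k_{d-r}+r}{r}_q,
\end{equation}
where $\kk=(k_0,\ldots,k_{d-r})$ runs over the admissible sequences with $|\kk|=m-Nr$.
\end{thm}

\begin{ex}
Consider cubes of quadratic forms, so that $N=3$, $p=2$ and $s=0$. For $d=3$ only $r=1$ contributes, through $(2,0,1)$, $(1,1,1)$ and $(1,0,2)$. There are $10+9+10=29$ independent cubic equations.
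\end{ex}

\begin{kor}\label{affine}
The series $\ch J_{p,s}$ is the sum of the right-hand sides of \eqref{limit} over $0\le r<p$. The least degree of a nonzero polynomial in $J_{p,s}$ is
\[
\sum_{l=1}^{s+1}\Bigl(p-1+2\Bigl\lceil\frac l{N-1}\Bigr\rceil\Bigr).
\]
This polynomial is unique up to a scalar. Its greatest term is $M_\kk$ with
\[
\kk=(Np-1,\underbrace{0,\ldots,0}_{p},N-1,0,N-1,0,\ldots),
\]
where the pattern is cut off when the charge reaches $m$.
\end{kor}

\begin{proof}
The first statement follows from Theorem \ref{basis} and Lemma \ref{dual}. The exponent on the right of \eqref{limit} attains its minimum only at the sequence $(N-1,0,N-1,0,\ldots)$. The minimum is
\[
w_r=\sum_{l=1}^{m-Nr-N+1}\bigl(r+2\lceil l/(N-1)\rceil\bigr).
\]
The summand with index $l+N-1$ in $w_{r-1}$ exceeds the summand with index $l$ in $w_r$, so $w_{r-1}>w_r$. Hence the lowest term of $\ch J_{p,s}$ is $q^{w_{p-1}}$. The sequence in the statement has weight $w_{p-1}$ and $\rho=p-1$, so Theorem \ref{initial} identifies the greatest term.
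\end{proof}

For $N=p=2$ this recovers the Hilbert series and the least degree $(m-1)(m-3)$ found in \cite{KMSV}.

\subsection{Generators}
Removing the $v$th factor from $e_\kk$ adds together the entries $k_{v-1}$ and $k_v$. In terms of heights, it deletes $h_v$ and lowers all later heights by $N$. We call this \emph{removing the position $v$}.

\begin{lem}\label{remove}
Let $e_\kk\in\ini\JJ_{p,s}$ have degree $d>p+1+2s$. Then some factor can be removed from $e_\kk$ without leaving $\ini\JJ_{p,s}$.
\end{lem}

\begin{proof}
Put $r=\rk\kk<p$. The core $(\kappa_0,\ldots,\kappa_{n-1})$ has $n=d+1-r\ge2s+4$ entries. Let $v_0,\ldots,v_n$ be the surviving positions and $H_i=h_{v_i}$, so that $H_{i+1}-H_i=N-\kappa_i>0$. By Theorem \ref{initial} and Lemma \ref{chain}, it suffices to remove a position so that the new sequence has a chain of length $n-1$. If $r\le p-2$, a chain of length $n-2$ is enough.

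First try removing $v_{n-1}$. By \eqref{chaincond}, all lowered heights exceed $H_{n-2}$, and $H_{n-2}>H_{n-4}+N$. So $v_0,\ldots,v_{n-2}$ is still a chain, which settles the case $r\le p-2$. If $\kappa_{n-3}+\kappa_{n-2}+\kappa_{n-1}<N$, then the new last height $H_n-N$ exceeds $H_{n-3}+N$. In that case $v_0,\ldots,v_{n-3},d-1,d$ is a chain of length $n-1$ in the new sequence.

It remains to treat the case in which $r=p-1$ and the last three entries of the core have sum at least $N$. The core has charge $N+s$. So its other entries, of which there are at least $2s+1$, have sum at most $s$, and more than half of them are zero. Hence there is an $i$ with $1\le i\le n-3$ such that $\kappa_{i-1}=0$ and either $i=1$ or $\kappa_{i-2}=0$.

Remove $v_i$. All lowered heights exceed $H_{i-1}$, which equals $H_{i-2}+N$ if $i\ge2$. So \eqref{chaincond} still holds at $v_1,\ldots,v_{i-1}$. The lowered heights after $v_{i+1}$ exceed $H_i=H_{i-1}+N$, so it holds at $v_{i+1}$ with the new predecessor $v_{i-1}$. At the later positions both sides of \eqref{chaincond} are lowered by $N$. Thus the remaining $v_j$ form a chain of length $n-1$.
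\end{proof}

\begin{thm}\label{generators}
The least degree of a nonzero element of $\JJ_{p,s}$ is $p+1+2\lfloor s/(N-1)\rfloor$, and $\JJ_{p,s}$ has a Gr\"obner basis in degrees at most $p+1+2s$. For $N=2$ it is minimally generated by $\binom{3p+3s+1}{p-1}$ forms of degree $p+1+2s$, which at $\q=1$ span the $SL_2$-module $\Sym^{p-1}(\Sym^{2p+3s+2}\CC^2)$.
\end{thm}

\begin{proof}
An admissible sequence with $n\ge2$ entries can have any charge from $0$ to $(N-1)\lceil n/2\rceil$. So for $r<p$ the $r$th summand of \eqref{char} is nonzero exactly when
\[
d\ge r-2+2\Bigl\lceil\frac{m-Nr}{N-1}\Bigr\rceil .
\]
This bound is strictly decreasing in $r$, and at $r=p-1$ it equals $p+1+2\lfloor s/(N-1)\rfloor$. The statement on the Gr\"obner basis follows from Lemma \ref{remove}.

For $N=2$ the two degrees coincide. In this degree only $r=p-1$ and $\kk=(1,0,1,\ldots,0,1)$ contribute to \eqref{char}, so the character is
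\[
q^{(s+1)(p+s+1)}\gauss{3p+3s+1}{p-1}_q .
\]
Up to the shift of weights, this is the character of $\Sym^{p-1}(\Sym^{2p+3s+2}\CC^2)$.
\end{proof}

\begin{ex}
For quartics with two double roots we obtain the seven cubic coefficients of the classical sextic covariant. For forms of degree seven with three double roots, the ideal is generated by the $78$ sextics of $\Sym^2(\Sym^{11}\CC^2)$.
\end{ex}

\begin{rem}
For $s=0$ the two degrees in Theorem \ref{generators} coincide for every $N$, in agreement with \cite{RSWY}. For $N>2$ and $s>0$ we have determined the Hilbert function and the initial ideal, but not the number of minimal generators of $\JJ_{p,s}$ above the lowest degree.
\end{rem}

\begin{thebibliography}{FJMM}

\bibitem[AC]{AC} A. Abdesselam, J. Chipalkatti, \emph{Brill--Gordan loci, transvectants and an analogue of the Foulkes conjecture}, Adv. Math. \textbf{208} (2007).

\bibitem[BGK]{BGK} Y. Bai, E. Gorsky, O. Kivinen, \emph{Quadratic ideals and Rogers--Ramanujan recursions}, Ramanujan J. \textbf{52} (2020); arXiv:1805.01593.

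\bibitem[BF]{BF} T. H. Baker, P. J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. \textbf{95} (1998).

\bibitem[BH]{BH} B. A. Bernevig, F. D. M. Haldane, \emph{Generalized clustering conditions of Jack polynomials at negative Jack parameter $\alpha$}, Phys. Rev. B \textbf{77} (2008), 184502.

\bibitem[Ca]{Cay} A. Cayley, \emph{A memoir on the conditions for the existence of given systems of equalities among the roots of an equation}, Phil. Trans. Roy. Soc. London \textbf{147} (1857).

\bibitem[Ch]{Ch} J. Chipalkatti, \emph{On equations defining coincident root loci}, J. Algebra \textbf{267} (2003).

\bibitem[DF]{DF} J. Ding, B. Feigin, \emph{Commutative quantum current operators, semi-infinite construction and functional models}, Represent. Theory \textbf{4} (2000).

\bibitem[DM]{DM} J. Ding, T. Miwa, \emph{Zeros and poles of quantum current operators and the condition of quantum integrability}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997).

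\bibitem[DJO]{DJO} C. F. Dunkl, M. F. E. de Jeu, E. M. Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. \textbf{346} (1994).

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. \textbf{277} (2015).

\bibitem[ES]{ES} P. Etingof, E. Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S. Griffeth, Represent. Theory \textbf{13} (2009).

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003).

\bibitem[FS]{FS} B. L. Feigin, A. V. Stoyanovsky, \emph{Functional models of the representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994).

\bibitem[KMSV]{KMSV} M. Kasatani, T. Miwa, A. N. Sergeev, A. P. Veselov, \emph{Coincident root loci and Jack and Macdonald polynomials for special values of the parameters}, Contemp. Math. \textbf{417} (2006).

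\bibitem[Ko]{Ko} S. Ko\v{z}i\'{c}, \emph{Higher level vertex operators for $U_q(\widehat{\mathfrak{sl}}_2)$}, Selecta Math. (N.S.) \textbf{23} (2017).

\bibitem[LP]{LP} J. Lepowsky, M. Primc, \emph{Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$}, Contemp. Math. \textbf{46} (1985).

\bibitem[Le]{Le} H. Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. \textbf{51} (1942).

\bibitem[Ma]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[RSWY]{RSWY} C. Raicu, S. V Sam, J. Weyman, F. Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, preprint.

\bibitem[W1]{W1} J. Weyman, \emph{The equations of strata for binary forms}, J. Algebra \textbf{122} (1989).

\bibitem[W2]{W2} J. Weyman, \emph{On the Hilbert functions of multiplicity ideals}, J. Algebra \textbf{161} (1993).

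\end{thebibliography}

\end{document}
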